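\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Tait}{Tait}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\qrank}{qrank}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Reals}{\mathbb{R}}

\begin{document}

\title{A computer-free proof that the combinatorial and gauge-theoretic
  foam evaluation functors differ}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kronheimer and Mrowka associate to a planar web a gauge-theoretic vector
space $J^\sharp$ and a combinatorial vector space $J^\flat$.
Boozer used a computer calculation to argue that these two functors are
different.
We give a short proof by hand of a stronger statement: for the tetrahedral
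fullerene with 28 vertices, the dimension of $J^\flat$ is less than the
number of Tait colorings, and hence less than the dimension of $J^\sharp$.
\end{abstract}

\maketitle

\section{Introduction}

In their program for proving the four-color theorem by gauge theory,
Kronheimer and Mrowka construct a functor $J^\sharp$ from webs and foams to
vector spaces over the field $\F$ of two elements \cite{KM-foams}.
Here a \emph{web} is a trivalent graph, which for us will always lie in the
plane, and a \emph{foam} is a singular surface in $\Reals^3$ that serves as a
cobordism between webs.
A \emph{Tait coloring} of a web $K$ assigns one of the colors $1,2,3$ to each
edge so that all three colors occur at every vertex.
We write $\Tait(K)$ for the number of such colorings.
The four-color theorem would follow from the conjecture that
$\dim J^\sharp(K) = \Tait(K)$, and one half of this conjecture is known:

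\begin{theorem}[Kronheimer--Mrowka {\cite[Section 1.1]{KM-deformation}}]
\label{theorem:km}
Every planar web $K$ satisfies $\dim J^\sharp(K) \geq \Tait(K)$.
\end{theorem}

The combinatorial functor $J^\flat$ was proposed in
\cite[Section 8.3]{KM-foams} and constructed by Khovanov and Robert
\cite{KR}.
It satisfies $\dim J^\flat(K) \leq \Tait(K)$; see
\cite[Proposition 4.18]{KR} and \cite[Section 2]{Boozer-bounds}.
If the two functors agreed, the conjecture would follow.
The main conclusion of Boozer's paper \cite{Boozer} is that they do not:

\begin{theorem}
\label{theorem:differ}
The functors $J^\flat$ and $J^\sharp$ on the category of planar webs are not
isomorphic.
\end{theorem}

Boozer takes a web $W_4$ with 180 Tait colorings and places it in a
4-periodic complex.
He computes the maps in this complex by machine, and in each of three cases
he compares its homology with a consequence of the exact triangles for
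$J^\sharp$ \cite{KM-exact}.
His argument leaves open whether $\dim J^\flat(W_4)$ is 178 or 180.
We prove instead that the two functors already differ on an object:

\begin{theorem}
\label{theorem:main}
The web $W$ dual to the triangulation in Figure \ref{fig:web} satisfies
\begin{align*}
  \dim J^\flat(W) \leq \Tait(W) - 2.
\end{align*}
\end{theorem}

Theorem \ref{theorem:differ} is immediate from Theorems \ref{theorem:km} and
\ref{theorem:main}.
Theorem \ref{theorem:main} also gives a negative answer to the question of
Khovanov and Robert, recorded in \cite[Section 2]{Boozer-bounds}, of whether
$\dim J^\flat(K) = \Tait(K)$ for all $K$.
It has no bearing on the truth of the conjecture for $J^\sharp$.

The proof occupies Sections \ref{sec:theory} and \ref{sec:example} and
involves just ten colorings of $W$, up to permutation of the colors.
A foam bounded by $W$ defines a function on the Tait colorings of $W$.
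We write down a function $v$ of degree $-5$ whose pairing with every foam is
a polynomial.
If $J^\flat(W)$ had dimension $\Tait(W)$, then $v$ would be a combination of
foams.
We rule this out by following the boundary of a single facet.

Several ingredients come from earlier work.
The example and the degree $-5$ were suggested by Boozer's calculations
\cite{Boozer-bounds,Boozer}.
Lemma \ref{lemma:kempe} adapts to foams with boundary the cancellation
argument by which Robert and Wagner \cite{RW} and Khovanov and Robert
\cite{KR} prove that foam evaluations are polynomials.
The function $v$ resembles the cones on Kempe classes introduced in
\cite{KR-conical}, although our Kempe class is not homogeneous, as is
required there.

Boozer deduces Theorem \ref{theorem:differ} from the assertion
\cite[Theorem 1.4]{Boozer} that his complex has zero homology at one corner
and nonzero homology at the opposite corner $W_4$.
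We neither use nor prove that assertion, and it appears to be false.
In Section \ref{sec:computer} we identify $W$ with $W_4$ by numerical
invariants.
We then show that Theorem \ref{theorem:main} and Boozer's own quantum ranks
force the homology at $W_4$ to vanish.

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.95, every node/.style={inner sep=1.5pt}]
  \foreach \n/\a/\r in {01/90/0.8, 02/210/0.8, 03/330/0.8,
      10/90/2.0, 20/210/2.0, 30/330/2.0,
      13/65/3.4, 12/115/3.4, 21/185/3.4,
      23/235/3.4, 32/305/3.4, 31/355/3.4}
    \node (p\n) at (\a:\r) {$p_{\n}$};
  \foreach \n/\a in {1/270, 2/30, 3/150}
    \node (h\n) at (\a:1.7) {$h_{\n}$};
  \foreach \m/\n in {01/02, 02/03, 03/01, 10/12, 12/13, 13/10,
      20/21, 21/23, 23/20, 30/31, 31/32, 32/30,
      01/10, 02/20, 03/30, 12/21, 23/32, 13/31}
    \draw[thick] (p\m) -- (p\n);
  \foreach \n in {02,20,23,32,30,03} \draw[gray] (h1) -- (p\n);
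  \foreach \n in {03,30,31,13,10,01} \draw[gray] (h2) -- (p\n);
  \foreach \n in {01,10,12,21,20,02} \draw[gray] (h3) -- (p\n);
  \foreach \n/\a in {13/65, 12/115, 21/185, 23/235, 32/305, 31/355}
    \draw[gray] (p\n) -- (\a:4.2);
\end{tikzpicture}
\caption{
  \label{fig:web}
  The triangulation of the sphere dual to $W$.
  The vertex $h_0$ is at infinity, and the thick edges form a truncated
  tetrahedron.
}
\end{figure}

\section{Theoretical results}
\label{sec:theory}

We begin by recalling the definition of $J^\flat$ from \cite{KR}.
A foam consists of \emph{facets}, which may carry dots.
The facets meet in threes along \emph{seams}, and the seams meet in fours at
tetrahedral points.
A \emph{half-foam} $H$ with boundary $K$ is a foam from the empty web to $K$.
A \emph{coloring} $\phi$ of $H$ assigns one of the colors $1,2,3$ to each
facet so that all three colors occur along every seam.
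It restricts to a Tait coloring $\partial\phi$ of $K$.

Throughout, $\{i,j,k\} = \{1,2,3\}$, and $\sigma_k$ denotes the transposition
of $i$ and $j$.
In a Tait coloring $t$, the edges not colored $k$ form disjoint cycles.
We call these the \emph{$k$-cycles} of $t$ and denote their number by
$m_k(t)$.
Likewise, removing the facets colored $k$ from $H$ leaves a compact surface
$H_k(\phi)$.
This surface contains all the seams, and its boundary consists of the
$k$-cycles of $\partial\phi$.
It is properly embedded in a half-space and hence orientable, so
\begin{align}
  \label{eqn:parity}
  \chi(H_k(\phi)) \equiv m_k(\partial\phi) \pmod 2.
\end{align}

We work with the ring
\begin{align*}
  S = \F[y_1,y_2,y_3]/(y_1+y_2+y_3), &&
  \deg y_k = 1, &&
  X_k = y_k^2,
\end{align*}
which is a polynomial ring in two variables.
Note that $X_i + X_j = X_k$.
We write $\ord_k$ for the order of vanishing along $y_k = 0$ of an element of
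the fraction field of $S$.
Let $n_k(\phi)$ be the number of dots on facets colored $k$, and define
\begin{align*}
  w(\phi) = \prod_{k=1}^3 y_k^{\,2n_k(\phi) - \chi(H_k(\phi))}, &&
  H(t) = \sum_{\partial\phi = t} w(\phi).
\end{align*}
In this way we regard $H$ as a function on the Tait colorings of $K$.
Permuting the colors of $t$ permutes the variables in $H(t)$.
Since Euler characteristic is additive, we can also write
\begin{align}
  \label{eqn:facets}
  w(\phi) = (y_1y_2y_3)^{-\chi(H)} \prod_{f} y_{\phi(f)}^{\,\nu(f)},
\end{align}
where $f$ runs over the facets and $\nu(f)$ is twice the number of dots on
$f$ plus the compactly supported Euler characteristic of $f$.
Hence all values of $H$ are homogeneous of one degree,
$\deg H = \sum_f \nu(f) - 3\chi(H)$.

For a closed foam $F$, the sum $\sum_\phi w(\phi)$ is the Khovanov--Robert
evaluation of $F$ with $X_1+X_2+X_3$ set to zero.
It lies in $S$ by \cite[Theorem 2.17]{KR}, and its constant term is
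$J^\flat(F)$.
We pair functions on the Tait colorings of $K$ by
\begin{align*}
  (g,g') = \sum_t g(t)\,g'(t).
\end{align*}
If $H$ and $H'$ are half-foams, then $(H,H')$ is the evaluation of the closed
foam obtained by gluing $H$ to the reflection of $H'$, because the bicolored
surfaces are glued along circles.
In particular, $(H,H') \in S$.
By definition, $J^\flat(K)$ is the $\F$-vector space on the half-foams with
boundary $K$, modulo the radical of the form given by the constant term of
$(H,H')$.

We need one general fact about the functions $H(t)$.
Given a Tait coloring with $m$ $k$-cycles, we may swap the colors $i$ and $j$
along any subset of these cycles.
We call the resulting set of $2^m$ colorings a \emph{$k$-cube}.

\begin{lemma}
\label{lemma:kempe}
Let $Q$ be a $k$-cube of size $2^m$ on which $m_i$ and $m_j$ have constant
parity, let $t,t' \in Q$, and let $H$ be a half-foam.
\begin{enumerate}
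\item[(a)]
We have $\ord_k H(t) \geq -m$.
If equality holds, then $t$ extends to a coloring $\phi$ of $H$ such that
every $k$-cycle bounds a disk component of $H_k(\phi)$.
\item[(b)]
We have $\ord_k\,(H(t) + H(t')) > -m$.
\item[(c)]
We have $\ord_k \sum_{t \in Q} H(t) \geq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi$ be a coloring of $H$ with $\partial\phi \in Q$.
Swapping $i$ and $j$ on a component $\Sigma$ of $H_k(\phi)$ gives another
such coloring.
By (\ref{eqn:facets}), the swap multiplies $w(\phi)$ by $z^{\ell(\Sigma)}$,
where $z = y_i/y_j$ and the integer $\ell(\Sigma)$ depends only on the colors
on $\Sigma$.
By (\ref{eqn:parity}) and the hypothesis, $\ell(\Sigma)$ is even.
Since $1 + z = y_k/y_j$, it follows that
$\ord_k(1 + z^{\ell(\Sigma)}) \geq 2$.

Let $\mathcal{C}$ be a set of components.
The sum of $w$ over the orbit of $\phi$ under swaps on members of
$\mathcal{C}$ is $w(\phi)\prod_{\Sigma \in \mathcal{C}}(1+z^{\ell(\Sigma)})$.
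Its order is at least
\begin{align*}
  \sum_{\Sigma \in \mathcal{C}} (2 - \chi(\Sigma)) -
  \sum_{\Sigma \notin \mathcal{C}} \chi(\Sigma).
\end{align*}
A component with $b$ boundary circles has $\chi(\Sigma) \leq 2 - b$.
Taking $\mathcal{C}$ to consist of all components therefore gives (c).

Now take $\mathcal{C}$ to consist of the closed components, so that $H(t)$ is
a sum over orbits.
Each orbit contributes order at least $-m$, and equality requires all the
components with boundary to be disks.
This gives (a).
Swaps on these disks match the orbits of this kind for $t$ with those for
$t'$.
Matched contributions differ by a power of $z$, and $z = 1$ along $y_k = 0$,
which gives (b).
\end{proof}

\section{The counterexample}
\label{sec:example}

\subsection{Ten colorings}

Regard $V = \{0,1,2,3\}$ as the Klein four-group, with identity $0$.
The truncated tetrahedron has a vertex $p_{ab}$ for each ordered pair of
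distinct elements of $V$, and edges $p_{ab}p_{ba}$ and $p_{ab}p_{ac}$.
In each of its four hexagons we add a vertex $h_a$, joined to the six
vertices $p_{bc}$ with $a \notin \{b,c\}$.
The result is the triangulation in Figure \ref{fig:web}.
The dual web $W$ has 28 vertices, and its faces are twelve pentagons $p_{ab}$
and four hexagons $h_a$.

A \emph{matching} is a set $\mu$ of disjoint two-element subsets of $V$.
We abbreviate $\{a,b\}$ to $ab$.
There are ten matchings, including the empty one.
If $\mu$ is nonempty, then $a+b$ is the same for all $ab \in \mu$, and we
call this element the \emph{direction} of $\mu$.
Given $\mu$, label the faces of $W$ by
\begin{align*}
  h_a \mapsto a, &&
  p_{ab} \mapsto
  \begin{cases}
    a & \text{if $ab \in \mu$,} \\
    b & \text{otherwise.}
  \end{cases}
\end{align*}
Adjacent faces receive different labels.
Coloring each edge with the sum of the labels on its two sides thus defines a
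Tait coloring $t_\mu$.
Let $\kappa$ be the set of colorings obtained from the $t_\mu$ by permuting
the three colors.

\begin{lemma}
\label{lemma:cycles}
We have $m_k(t_\mu) = 3$ if $\mu$ is empty or has direction $k$, and
$m_k(t_\mu) = 1$ otherwise.
The $k$-cube $Q_k$ through $t_\varnothing$ consists of the colorings $t_\mu$
and $\sigma_k t_\mu$ for which $\mu$ is empty or has direction $k$.
\end{lemma}

\begin{proof}
Write $V = \{a,b,c,d\}$ with $a+b = c+d = k$.
The $k$-cycles separate the faces labeled $a$ or $b$ from the faces labeled
$c$ or $d$.
For $\mu = \varnothing$, the former make up the disk $p_{ab} \cup p_{ba}$ and
the ring
\begin{align}
  \label{eqn:ring}
  h_a,\ p_{cb},\ p_{ca},\ h_b,\ p_{da},\ p_{db},
\end{align}
which surrounds $p_{cd} \cup p_{dc}$.
The latter likewise make up a disk and a ring, so there are three $k$-cycles.
A swap along the boundary of $p_{ab} \cup p_{ba}$ adds $ab$ to $\mu$, a swap
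along the boundary of $p_{cd} \cup p_{dc}$ adds $cd$, and a swap along all
three cycles is $\sigma_k$.
This describes $Q_k$.

If $\mu$ has a direction other than $k$, we may choose the names so that
$\mu = \{ac\}$ or $\mu = \{ac,bd\}$.
The faces labeled $a$ or $b$ then form the connected chain
\begin{align*}
  p_{cb},\ h_a,\ p_{db},\ p_{da},\ h_b,\ p_{ac},\ p_{ab},\ p_{ba}
  &&\text{or}&&
  p_{cb},\ h_a,\ p_{bd},\ p_{ba},\ p_{ab},\ p_{ac},\ h_b,\ p_{da},
\end{align*}
respectively.
Exchanging $a$ with $c$ and $b$ with $d$ shows that the remaining faces are
also connected, so there is only one $k$-cycle.
\end{proof}

Consequently $\kappa$ is a union of $k$-cubes for each $k$, and on $\kappa$
the triple $(m_1,m_2,m_3)$ is either $(3,3,3)$ or a permutation of $(3,1,1)$.
Since these numbers are all odd, Lemma \ref{lemma:kempe} applies to every
cube in $\kappa$.
Moreover, (\ref{eqn:parity}) shows that $y_1y_2y_3H(t)$ is a Laurent
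polynomial in $X_1,X_2,X_3$ for every $t \in \kappa$ and every half-foam $H$
with boundary $W$.

\subsection{A function of degree $-5$}

Define $v = v_1 + v_2 + v_3$, where
\begin{align*}
  v_k(t) =
  \begin{cases}
    (y_1y_2y_3X_k)^{-1} & \text{if $t \in \kappa$ and $m_k(t) = 3$,} \\
    0 & \text{otherwise.}
  \end{cases}
\end{align*}

\begin{proposition}
\label{prop:integral}
We have $(v,v) = 0$, and $(v,H) \in S$ for every half-foam $H$ with boundary
$W$.
\end{proposition}

\begin{proof}
Each $v_k$ is constant on its support, which is a union of $k$-cubes of size
8.
Hence $(v,v) = (\sum_t v(t))^2 = 0$.

For the second claim, it suffices by symmetry to show that
$\ord_3\,(v,H) \geq 0$.
The nonzero value of $v_3$ has order $-3$, so $\ord_3\,(v_3,H) \geq 0$ by
Lemma \ref{lemma:kempe}(c).
It remains to sum the terms $g(t) = (v_1(t) + v_2(t))H(t)$ over
$t \in \kappa$.

If $m_3(t) = 1$, then both factors of $g(t)$ have order at least $-1$.
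If $m_3(t) = 3$, then the second factor has order at least $-3$, while the
first is either zero or $X_3/(y_1y_2y_3X_1X_2)$, which has order $1$.
In both cases $g(t)$ is a Laurent polynomial in the $X_k$ with at most a
simple pole in $X_3$.
Now $g(\sigma_3 t) = \sigma_3 g(t)$, and $\sigma_3$ fixes $X_3$ and acts
trivially modulo $X_3$.
The poles of $g(t)$ and $g(\sigma_3 t)$ therefore cancel.
\end{proof}

\subsection{Half-foams of low degree}

\begin{proposition}
\label{prop:vanish}
If $H$ is a half-foam with boundary $W$ and $\deg H \leq -5$, then
$H(t_\mu) = 0$ for every nonempty matching $\mu$.
\end{proposition}

\begin{proof}
Put $u(t) = y_1y_2y_3H(t)$.
If $\mu$ has direction $k$, then by Lemma \ref{lemma:kempe}(a) the product
$X_k u(t_\mu)$ is a polynomial of degree $\deg H + 5$.
We may thus assume that $\deg H = -5$, in which case $u(t_\mu) = s_\mu/X_k$
with $s_\mu \in \F$.
In the same way, $X_1X_2X_3\,u(t_\varnothing)$ is a quadratic form in the
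$X_k$.
The three products $X_iX_j$ are a basis for such forms, so
\begin{align*}
  u(t_\varnothing) = \frac{s_1}{X_1} + \frac{s_2}{X_2} + \frac{s_3}{X_3},
  \qquad s_1,s_2,s_3 \in \F.
\end{align*}

Lemma \ref{lemma:kempe}(b) for $Q_k$ shows that $s_\mu = s_k$ whenever $\mu$
has direction $k$.
In the sum of $u$ over $Q_k$, the terms for $t_\mu$ and $\sigma_k t_\mu$
cancel unless $\mu$ is empty, so
\begin{align*}
  \sum_{t \in Q_k} u(t) = (s_i + s_j)\frac{X_k}{X_iX_j}.
\end{align*}
By Lemma \ref{lemma:kempe}(c) this has order at least $4$ along $y_k = 0$,
which forces $s_i = s_j$.
Hence all the $s_\mu$ and $s_k$ are equal.
Suppose for contradiction that they equal $1$.
Then every $t_\mu$ extends to a coloring of $H$, and
$\ord_1 H(t_\varnothing) = -3$.

Let $\gamma$ be the boundary of $p_{01} \cup p_{10}$, which is a $1$-cycle of
$t_\varnothing$.
By Lemma \ref{lemma:kempe}(a), there is a coloring $\phi$ extending
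$t_\varnothing$ and a component $\Sigma$ of $H_1(\phi)$ with
$\partial\Sigma = \gamma$.
The edges that meet $\gamma$ and have color $1$ in $t_\varnothing$ are the
edge between $p_{01}$ and $p_{10}$ and the six edges between consecutive
faces of the ring (\ref{eqn:ring}), which here reads
\begin{align*}
  h_2,\ p_{03},\ p_{02},\ h_3,\ p_{12},\ p_{13}.
\end{align*}
Let $e$ be the edge between $p_{03}$ and $p_{02}$.
Exactly one endpoint of $e$ lies on $\gamma$.
Starting from that endpoint, follow the boundary of the facet containing $e$
along the seams until it first returns to $W$.
All seams lie in $H_1(\phi)$, so this path stays in $\Sigma$ and returns at a
vertex of $\gamma$.
There the boundary of the facet continues along one of the seven edges just
listed, say $e'$.
We have $e' \neq e$, because the other endpoint of $e$ is not on $\gamma$.

Since $e$ and $e'$ lie in one facet, they have the same color in every Tait
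coloring that extends to $H$.
Now $e$ has color $3$ in $t_{\{02\}}$ and color $2$ in $t_{\{03\}}$.
On the other hand, $e'$ borders at most one of $p_{02}$ and $p_{03}$, and it
borders neither $p_{20}$ nor $p_{30}$.
So $e'$ still has color $1$ in at least one of $t_{\{02\}}$ and $t_{\{03\}}$.
Both colorings extend to $H$, and we have a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:main}}

Choose half-foams $H_1,\ldots,H_r$ that form a basis of $J^\flat(W)$, and let
$G$ be the matrix with entries $(H_a,H_b) \in S$.
Its determinant is homogeneous.
The determinant has constant term $1$, because the form on $J^\flat(W)$ is
nondegenerate, so $\det G = 1$.

Consider the vector space of all functions from the Tait colorings of $W$ to
the fraction field of $S$.
It has dimension $\Tait(W)$, and the $H_a$ span a nondegenerate subspace $U$
of dimension $r$.
The orthogonal projection of $v$ onto $U$ is
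\begin{align*}
  v_0 = \sum_a \lambda_a H_a, &&
  \lambda_a = \sum_b (G^{-1})_{ab}\,(v,H_b).
\end{align*}
By Proposition \ref{prop:integral}, $\lambda_a$ lies in $S$.
It is homogeneous of degree $-5 - \deg H_a$, so it vanishes unless
$\deg H_a \leq -5$.
Proposition \ref{prop:vanish} now gives $v_0(t_\mu) = 0$ for nonempty $\mu$,
whereas $v(t_\mu) \neq 0$.
Thus $v - v_0$ is a nonzero vector in $U^\perp$, which already shows that
$r < \Tait(W)$.

Finally, $(v_0,v_0)$ is a polynomial of degree $-10$ and is therefore zero.
Hence $(v-v_0,v-v_0) = (v,v) + (v_0,v_0) = 0$.
A nondegenerate space containing a nonzero isotropic vector has dimension at
least two, so $\Tait(W) - r = \dim U^\perp \geq 2$.
\qed

\section{Comparison with computer results}
\label{sec:computer}

Nothing in this section is needed for Theorems \ref{theorem:differ} and
\ref{theorem:main}.
An edge of a web $L_0$ determines a 4-periodic sequence of webs and foams
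\begin{align*}
  \cdots \longrightarrow K_1 \longrightarrow L_0 \longrightarrow L_1
  \longrightarrow K_0 \longrightarrow K_1 \longrightarrow \cdots,
\end{align*}
which $J^\flat$ takes to a complex \cite[Section 4.3]{KR}.
Take $L_0 = W$ and an edge between a pentagon and a hexagon.
A hand count, which we omit, gives Tait numbers $180$, $168$, $72$, and $84$
for $L_0$, $L_1$, $K_0$, and $K_1$.
These are the four ranks in \cite[Table 1]{Boozer}.
We identify $W$ with $W_4$ on this evidence, rather than by comparing
drawings.
Together with the lower bound in \cite{Boozer-bounds}, Theorem
\ref{theorem:main} then gives $\dim J^\flat(W_4) = 178$.

Following \cite{Boozer}, let $\langle K \rangle$ be the state space of $K$
over $\F[E]$, where $\deg E = 6$.
It is a free module, and $J^\flat(K)$ is the quotient of
$\langle K \rangle/E\langle K \rangle$ by the radical of its pairing.
Boozer computes a submodule $M \subset \langle L_0 \rangle$ of rank 180 that
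contains the image of $\langle K_1 \rangle$.
Write $M_k$ and $\langle L_1 \rangle_k$ for the kernels of the maps leaving
$M$ and $\langle L_1 \rangle$, and $M_c$ for a complement of $M_k$.
We use the following consequences of his data:
\begin{enumerate}
\item
The radical of $M/EM$ has quantum dimension $q + q^5$.
Either $M = \langle L_0 \rangle$ and $\dim J^\flat(L_0) = 178$, or
$\dim J^\flat(L_0) = 180$.
\item
The module $M_k$ has rank 72 and is the image of $\langle K_1 \rangle$.
Its part in degree $-3$ has dimension one.
\item
We have $J^\flat(L_1) = \langle L_1 \rangle/E\langle L_1 \rangle$.
The module $\langle L_1 \rangle_k$ has rank 108, and
$\qrank \langle L_1 \rangle_k - q \cdot \qrank M_c = q^{-4} - q^2$.
\end{enumerate}

\begin{proposition}
\label{prop:exact}
If \textup{(1)--(3)} hold and $\dim J^\flat(L_0) < 180$, then the complex for
$J^\flat$ is exact at $L_0$.
\end{proposition}

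\begin{proof}
By (1), $M = \langle L_0 \rangle$ and $\dim J^\flat(L_0) = 178$.
By (3), the image of $M$ has codimension one over $\F$ in the direct summand
$\langle L_1 \rangle_k$.
Hence $J^\flat(L_0) \rightarrow J^\flat(L_1)$ has rank 107.

We claim that no nonzero $\xi \in M_k$ of degree $1$ represents an element of
the radical of $M/EM$.
Let $x_1,x_2,x_3$ be the operators that add a dot to the three edges at a
vertex away from the chosen edge.
They are self-adjoint, commute with the maps of the complex, and satisfy
$x_1+x_2+x_3 = 0$ and $x_1x_2x_3 = E$.
Given such a $\xi$, each $x_i\xi$ represents an element of the radical in
degree $3$.
By (1), $x_i\xi = E\xi_i$ for some $\xi_i$ of degree $-3$, and
$\xi_i \in M_k$ because $\langle L_1 \rangle$ is free.
The elements $\xi_1$, $\xi_2$, and $\xi_3 = \xi_1 + \xi_2$ are all nonzero,
since $x_1x_2x_3\xi = E\xi \neq 0$.
This contradicts (2) and proves the claim.

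Thus the 72-dimensional subspace $M_k/EM_k$ of $M/EM$ meets the radical in
dimension at most one, and $J^\flat(K_1) \rightarrow J^\flat(L_0)$ has rank
at least 71.
Since $71 + 107 = 178$, the homology at $L_0$ is zero.
\end{proof}

Proposition \ref{prop:exact} conflicts with \cite[Theorem 1.4]{Boozer}.
The conflict comes from one entry of \cite[Table 1]{Boozer}, which places the
vanishing generator of degree $1$ in $M_k$; the claim above shows that it
cannot lie there.
We do not know whether the homology groups for $J^\flat$ at opposite corners
differ for some other web and edge.

\end{document}
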